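\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ntname}{Theorem}
\newtheorem*{ntthm}{\ntname}
\newenvironment{namedthm}[1]{\renewcommand{\ntname}{#1}\begin{ntthm}}{\end{ntthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\no}{\mathbf{No}}
\newcommand{\on}{\mathbf{On}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\li}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\B}{\mathfrak{B}}
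\newcommand{\F}{\mathfrak{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\OS}{\R\langle\!\langle\omega\rangle\!\rangle}
\newcommand{\LS}{\R\langle\!\langle\li\rangle\!\rangle}
\newcommand{\LE}{\R((\omega))^{LE}}
\newcommand{\EL}{\R((\omega))^{EL}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\dd}{^{\ddagger}}
\newcommand{\dg}{^{\dagger}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sp}{Sp}

\title{Omega-series and the universe of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C60, 12H05, 12J10, 16W60, 03D35.}
\keywords{surreal numbers, transseries, residues, bi-interpretability}

\begin{document}

\begin{abstract}
  The omega-series of Berarducci and Mantova lie between two decidable differential fields, the LE-series and the surreal numbers. We show that, as a pure differential field, they interpret the whole universe of sets. With $\exp$ and $\omega$ they are bi-interpretable with it, so that normal forms and composition become first order definable. This is one half of a dichotomy. A differential field of surreal numbers which contains $\R(\omega)$ and is closed under truncation, $\exp$, $\log$ and infinite sums either is an elementary substructure of the surreals or interprets set theory. We also show that the EL-series are undecidable and not elementarily equivalent to the omega-series.
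\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Transseries, which Écalle used in his work on Dulac's problem \cite{Ecalle}, have a remarkably tame differential algebra. Aschenbrenner, van den Dries and van der Hoeven proved that the logarithmic-exponential series of \cite{DMM} (LE-series) form a decidable differential field \cite{ADH}. They also proved that this field embeds elementarily into Conway's field $\no$ of surreal numbers \cite{ADHsurreal}, when the latter carries the simplest derivation $\partial$ of Berarducci and Mantova \cite{BMder}.

There are several natural fields between these two. In \cite{BM}, Berarducci and Mantova introduced the \textbf{omega-series} $\OS$, obtained by closing $\R(\omega)$ under $\exp$, $\log$ and all infinite sums, and showed that they act by composition as surreal analytic functions. They considered the chain of differential fields
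\[
  \LE\subset\EL\subset\OS\subset\LS\subset\no,
\]
where $\EL$ is a copy of the exponential-logarithmic series of \cite{Kuhlmann} (EL-series) and $\LS$ is generated in the same way as $\OS$ by all the log-atomic numbers. They asked for the first order theories of these fields, with and without $\exp$, and suggested that $\LS$ behaves like $\no$ \cite[\S4.4]{BM}. The derivations of $\EL$ and $\OS$ are not surjective, but they miss only one dimension, so one might hope for a small variant of the theory of the LE-series.

This paper shows that the missing dimension changes everything. To state the results, call a subfield of $\no$ \textbf{serial} if it contains $\omega$, is closed under $\exp$ and $\log$, and is a directed union of Hahn fields closed under $\partial$ (Definition~\ref{def:serial}). Call it \textbf{full} if it is also closed under infinite sums. The five fields above are serial, and the last three are full.

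\begin{namedthm}{Theorem~\ref{thm:dichotomy}}
  Let $K$ be a serial field. Then either $(K,+,\cdot,\partial)$ is an elementary substructure of $\no$, or $\partial K$ has codimension one in $K$ and $\Z$ is definable in $(K,+,\cdot,\partial)$.
\end{namedthm}

The field $\LS$ falls under the first case, while $\EL$ and $\OS$ fall under the second. For full fields, the second case goes far beyond arithmetic. Let $V$ be the universe of sets.

\begin{namedthm}{Theorem~\ref{thm:interpret}}
  Let $K$ be a full serial field which is not an elementary substructure of $\no$. Then $(K,+,\cdot,\partial)$ interprets $(V,\in)$ without parameters.
\end{namedthm}

Thus the theory of the differential field $\OS$ and true set theory translate effectively into each other. For instance, there is a first order statement about algebraic differential equations which holds in $\OS$ if and only if the continuum hypothesis is true. Once $\exp$ is added, we obtain a complete description of the definable sets.

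\begin{namedthm}{Theorem~\ref{thm:bi}}
  The structure $(\OS,+,\cdot,\partial,\exp,\omega)$ is bi-interpretable with $(V,\in)$ without parameters. A relation on $\OS$ is definable in this structure if and only if it is definable in set theory.
\end{namedthm}

In \cite[Cor.~7.6]{BM} the derivation is recovered from the composition. Theorem~\ref{thm:bi} gives a converse: the composition of omega-series is first order definable from $\partial$, $\exp$ and $\omega$. Along the way we show that every automorphism of the differential field $\OS$ preserves infinite sums (Corollary~\ref{cor:aut}).

Let us describe the method. If $\partial K$ has codimension one, the quotient map is a definable functional $\res:K\to\R$, which behaves like the residue of Laurent series. The pairing $\res(fg)$ can read any coefficient of $f$, provided one knows which elements are monomials, and the difficulty is that the language does not say so. We overcome this by looking at the finite solution $y_{c}$ of
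\[
  \partial y-c\,a\,y=1
\]
as a function of the real parameter $c>0$. If all the monomials of $a$ vary slowly in comparison with $\exp(\int a)$, every coefficient of $y_{c}$ is a polynomial in $1/c$ without constant term. Otherwise some coefficient is bounded and non-zero. The residue can tell these two situations apart. This ``flatness lemma'' (Lemma~\ref{lem:flatness}), whose proof is postponed to Section~\ref{sec:proof}, makes the support of a series visible at all scales at once.

The closest earlier results are the following. Kuhlmann and Matusinski showed that asymptotic integration in EL-series fields fails at no more than one monomial \cite[Thm.~7.1]{KM}. Hahn fields are known to be undecidable when one adds to the language either truncation, by Camacho \cite{Camacho}, or the constant term functional, by Kartas \cite{Kartas}. Our definition of $\Z$ is in the spirit of the latter paper. The new points are that the derivation alone recovers the series structure, and that the resulting strength is that of $V$. The tame half of Theorem~\ref{thm:dichotomy} rests on the criterion of \cite{ADH} which was applied to $\no$ in \cite{ADHsurreal}. Our contribution there is to verify that criterion for every serial field without a gap.

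Some questions remain. We do not know whether the EL-series with $\exp$ and $\omega$ are bi-interpretable with second order arithmetic, nor whether Theorem~\ref{thm:dichotomy} holds for arbitrary surreal derivations. The questions of \cite{BM} on o-minimality and on a composition on the whole of $\no$ are not addressed here.

\section{Preliminaries}

We work in a set theory with classes and with choice for sets. Assertions about satisfaction in a proper class are read as schemes, one formula at a time. \textbf{Definable} means definable without parameters, unless parameters are mentioned. The language is $\{+,\cdot,\partial\}$ until Section~\ref{sec:bi}.

\subsection{Surreal numbers and omega-series}

We use the notation of \cite{BM}. Every $f\in\no$ is uniquely a series $\sum_{\m}f_{\m}\m$ with real coefficients, whose support $\supp(f)$ is a reverse well-ordered subset of the group $\M$ of monomials. We write $\LM(f)$ and $\LT(f)$ for the leading monomial and the leading term, and $\prec,\preceq,\asymp,\sim$ for the usual dominance relations. The class $\J$ of purely infinite numbers consists of the series all of whose monomials are infinite, and $\M=\exp(\J)$. A number is log-atomic if all its iterated logarithms $\log_{n}$ are infinite monomials. For a set $\mathfrak{S}$ of monomials, $\R((\mathfrak{S}))$ is the set of numbers with support in $\mathfrak{S}$.

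A family $(f_{i})_{i\in I}$ is summable unless there are distinct indices $i_{0},i_{1},\dots$ and a weakly increasing sequence of monomials $\m_{k}\in\supp(f_{i_{k}})$. A map is strongly additive if it preserves summability and infinite sums, and strongly linear if it is also $\R$-linear.

\begin{fact}[{\cite[\S\S4--7]{BM}}]\label{fact:omega}
  We have:
  \begin{enumerate}
  \item $\OS$ is a proper class, closed under truncation and under $\partial$.
  \item The monomials of $\OS$ have an ordinal \textbf{rank} such that, if $\m$ is not of the form $\log_{k}(\omega)$, then every $\n\in\supp(\log\m)$ has smaller rank than $\m$.
  \item For each $x>\R$ there is a unique strongly linear map $f\mapsto f\circ x$ from $\OS$ to $\no$ which fixes $\R$, commutes with $\log$ and sends $\omega$ to $x$. The resulting composition on $\OS$ is associative and satisfies the chain rule.
  \end{enumerate}
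\end{fact}

\begin{fact}[{\cite[Thm.~6.2]{Hoeven}; see also \cite[\S1]{ADHaut}}]\label{fact:neumann}
  Let $\Phi$ be a strongly linear operator on $\R((\mathfrak{S}))$ with $\Phi(\m)\prec\m$ for all $\m\in\mathfrak{S}$. Then $(\Phi^{k}f)_{k\in\N}$ is summable for every $f$. In particular, $\mathrm{id}-\Phi$ is bijective.
\end{fact}

\subsection{The simplest derivation}

The derivation $\partial$ is strongly additive, has kernel $\R$, satisfies $\partial e^{f}=e^{f}\partial f$, and is surjective on $\no$. It makes $\no$ into an H-field. Thus $f>\R$ implies $\partial f>0$, and for non-zero $f,g\not\asymp1$ we have
\begin{equation}\label{eq:hospital}
  f\prec g\iff\partial f\prec\partial g,\qquad f\sim g\iff\partial f\sim\partial g.
\end{equation}
We write $f\dg:=\partial f/f$.

Let $\ell_{0}:=\omega$ and $\ell_{\alpha+1}:=\log\ell_{\alpha}$. For a limit ordinal $\alpha$, let $\ell_{\alpha}$ be the simplest positive infinite number below all $\ell_{\beta}$ with $\beta<\alpha$. These numbers are log-atomic. Put
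\[
  \gamma_{\alpha}:=\exp\Bigl(-\sum_{\beta<\alpha}\ell_{\beta+1}\Bigr).
\]
A \textbf{path} of $f$ is a sequence $Q(0),Q(1),\dots$ of terms such that $Q(0)$ is a term of $f$ and $Q(i+1)$ is a term of $\log\LM(Q(i))$.

\begin{fact}[{\cite[\S6]{BMder}, in the form given in \cite[\S\S1--2]{ADHsurreal}}]\label{fact:der}
  We have:
  \begin{enumerate}
  \item Let $\lambda$ be log-atomic, and let $I(\lambda)$ be the set of ordinals $\alpha$ such that $\ell_{\alpha}\geq\log_{n}\lambda$ for some $n$. Then
    \[
      \log\partial\lambda=\sum_{n\geq1}\log_{n}\lambda-\sum_{\alpha\in I(\lambda)}\ell_{\alpha+1}.
    \]
    In particular $\partial\ell_{\alpha}=\gamma_{\alpha}$.
  \item For every $f$, the number $\partial f$ is the sum of the terms $Q(0)\cdots Q(k-1)\,\partial Q(k)$. Here $Q$ ranges over the paths of $f$ having a log-atomic entry, and $Q(k)$ is the first such entry.
  \end{enumerate}
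\end{fact}

We shall use the identities
\begin{equation}\label{eq:gamma}
  \ell_{\alpha}\dg=\gamma_{\alpha+1},\qquad
  \ell_{\alpha+1}=\frac{\gamma_{\alpha+1}}{\gamma_{\alpha+2}},\qquad
  \gamma_{\alpha}\dg=-\sum_{\beta<\alpha}\gamma_{\beta+1}.
\end{equation}

\subsection{The theory of the LE-series}

An H-field $E$ is \textbf{grounded} if there is $t\succ1$ in $E$ such that $f\dg\succeq t\dg$ for all non-zero $f\not\asymp1$ in $E$. It is \textbf{Liouville closed} if it is real closed and each of its elements is both a derivative and a logarithmic derivative. We shall not need the definitions of ``$\upsilon$'' type notions of \cite{ADH}, namely ``omega-free'' and ``newtonian'', but only the following facts about them.

\begin{fact}[{\cite[11.7.15, 15.0.1, 15.2.4 and Ch.~16]{ADH}; see \cite[\S1]{ADHsurreal}}]\label{fact:adh}
  We have:
  \begin{enumerate}
  \item Let $K$ be an H-field which is a directed union of spherically complete grounded H-subfields $E$. Suppose that for each $E$ the element $t$ above can be chosen with $t\dg\in\partial K$. Then $\partial K=K$, and $K$ is omega-free and newtonian.
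  \item The theory of omega-free newtonian Liouville closed H-fields is model complete in the language of ordered valued differential fields. By \cite{ADHsurreal}, $\no$ is a model of it.
  \end{enumerate}
\end{fact}

\section{Serial fields}

\subsection{Blocks and gaps}

\begin{defn}\label{def:serial}
  A \textbf{block} is a subgroup $\B\subseteq\M$, which is a set, such that $\R((\B))$ is closed under $\partial$. A subfield $K\subseteq\no$ is \textbf{serial} if it contains $\omega$, is closed under $\exp$ and $\log$, and is the union of the fields $\R((\B))$ for $\B$ in some directed family of blocks. The blocks contained in a member of this family are the \textbf{blocks of $K$}. We say that $K$ is \textbf{full} if it is also closed under infinite sums.
\end{defn}

By strong additivity and the Leibniz rule, a group is a block as soon as it contains $\supp(\m\dg)$ for each $\m$ in a set of generators. A serial field $K$ contains every subseries of each of its elements. It is henselian, with residue field $\R$ and divisible group of monomials $\M_{K}:=\M\cap K$, so it is real closed. Hence the subfield $\R=\ker\partial$, the order and the dominance relations are definable in $K$.

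\begin{example}
  Let $K$ be a truncation closed subfield containing $\R(\omega)$ and closed under $\exp$, $\log$, $\partial$ and infinite sums. Every set of monomials of $K$ generates a block inside $K$, so $K$ is a full serial field. This applies to $\OS$, $\LS$ and $\no$. The fields $\LE$ and $\EL$ are serial by construction. For instance, $\EL$ is the union of the Hahn fields $\Delta_{n}$ ($n\geq3$) of \cite[\S4.5]{BM}, which are closed under $\partial$ by induction on $n$.
\end{example}

\begin{defn}
  Given a serial field $K$, let $\mu=\mu(K)$ be the least ordinal with $\ell_{\mu}\notin K$, or $\on$ if there is none. We say that $K$ \textbf{has a gap} if $\mu$ is an ordinal and $\gamma_{\mu}\in K$.
\end{defn}

Since $K$ is closed under $\log$, $\mu$ is a limit ordinal or $\on$. A full field has a gap if and only if $\mu\neq\on$. The fields $\EL$ and $\OS$ have a gap, with $\mu=\omega$. The fields $\LE$, $\LS$ and $\no$ have none.

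\subsection{Fields without a gap}

\begin{lem}\label{lem:block}
  Let $\B$ be a block and $\alpha$ an ordinal. Suppose that some $\m\in\B$ satisfies
  \[
    \log\m=\sum_{\beta\leq\alpha}r_{\beta}\ell_{\beta+1}+u,\qquad r_{\beta}\in\R,\quad 0\neq u\prec\ell_{\alpha+1}.
  \]
  Then $\gamma_{\beta+1}\in\B$ for all $\beta\leq\alpha$.
\end{lem}

\begin{proof}
  The number $u$ is purely infinite, so $\ell_{\alpha+1}^{-1}\prec u\prec\ell_{\alpha+1}$. By \eqref{eq:hospital}, the monomial $\n:=\LM(\partial u)$ has the form $\gamma_{\alpha+1}\w$ with $\ell_{\alpha+1}^{-2}\prec\w\prec1$. Since $\m\dg=\sum_{\beta\leq\alpha}r_{\beta}\gamma_{\beta+1}+\partial u$, we have $\n\in\supp(\m\dg)\subseteq\B$. Moreover $\log\w\prec\ell_{\alpha+1}$, so $\w\dg\prec\gamma_{\alpha+1}$. By \eqref{eq:gamma},
  \[
    \n\dg=-\sum_{\beta\leq\alpha}\gamma_{\beta+1}+\w\dg.
  \]
  Hence every $\gamma_{\beta+1}$ with $\beta\leq\alpha$ lies in $\supp(\n\dg)\subseteq\B$.
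\end{proof}

\begin{prop}\label{prop:tame}
  A serial field without a gap is an elementary substructure of $\no$.
\end{prop}

\begin{proof}
  Let $\B$ be a block of such a field $K$. There is some $\alpha<\mu$ with $\gamma_{\alpha+1}\notin\B$. Otherwise $\mu$ would be an ordinal, as $\B$ is a set, and by \eqref{eq:gamma} we would have $\ell_{\alpha+1}\in\B$ for all $\alpha<\mu$. Then $K$ would contain $\sum_{\alpha<\mu}\ell_{\alpha+1}$, and hence $\gamma_{\mu}$.

  Fix such an $\alpha$, and let $\B'$ be the group generated by $\B$ and the $\gamma_{\beta+1}$ with $\beta\leq\alpha+1$. By \eqref{eq:gamma}, $\B'$ is a block and contains $\ell_{\alpha+1}$. By Lemma~\ref{lem:block}, applied to $\m=\ell_{\alpha+2}$ and the ordinal $\alpha+1$, it is contained in every block which contains $\B$ and $\ell_{\alpha+2}$. So $\B'$ is a block of $K$.

  We claim that $\log\n\succeq\ell_{\alpha+2}$ for all $\n\neq1$ in $\B'$. By the definition of $\B'$, there is $\m\in\B$ with $\log\m=\sum_{\beta\leq\alpha+1}r_{\beta}\ell_{\beta+1}+\log\n$ for some reals $r_{\beta}$. If $\log\n\prec\ell_{\alpha+2}$, Lemma~\ref{lem:block} gives $\gamma_{\alpha+1}\in\B$, a contradiction.

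  Therefore $\R((\B'))$ is a spherically complete grounded H-subfield of $K$, with witness $t=\ell_{\alpha+1}$, and $t\dg=\partial\ell_{\alpha+2}\in\partial K$. The fields obtained in this way form a directed family with union $K$. By Fact~\ref{fact:adh}(1), $K$ is omega-free and newtonian, and $\partial K=K$. It is real closed and closed under $\exp$, so it is Liouville closed. We conclude by Fact~\ref{fact:adh}(2).
\end{proof}

\section{Residues}

\emph{From now on, $K$ is a serial field with a gap, $\mu:=\mu(K)$ and $\gamma:=\gamma_{\mu}$.} All monomials are taken in $K$.

\subsection{The normalized derivation}

\begin{defn}
  We let $\delta:=\gamma^{-1}\partial$, and $f\dd:=\delta f/f$ for $f\neq0$.
\end{defn}

The derivation $\delta$ is strongly additive, has kernel $\R$ and satisfies \eqref{eq:hospital}. Its advantage over $\partial$ is that it changes every monomial only by factors of a slower scale.

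\begin{lem}\label{lem:atomic}
  If $\lambda\in K$ is log-atomic, then $\delta\lambda$ is a monomial and $\lambda\prec\delta\lambda\prec\lambda^{2}$.
\end{lem}

\begin{proof}
  Suppose that $\mu\in I(\lambda)$. By Fact~\ref{fact:der}(1), $\ell_{\mu+1}$ either equals some $\log_{n}\lambda$ or occurs in the support of $\log\partial\lambda$. In both cases it lies in $K$, and then so does $\ell_{\mu}$, a contradiction. As $I(\lambda)$ is an initial segment of $\on$, we get $I(\lambda)\subseteq\mu$. Therefore
  \[
    \log\delta\lambda=\sum_{n\geq1}\log_{n}\lambda+\sum_{\alpha\in\mu\setminus I(\lambda)}\ell_{\alpha+1}.
  \]
  The right-hand side is purely infinite, and it exceeds $\log\lambda$ by a positive infinite number $\prec\log\lambda$.
\end{proof}

\begin{lem}\label{lem:slower}
  Let $\m\neq1$ be a monomial and $\p\in\supp(\m\dd)$. Then $\p\succ1$ and $\p\dd\prec\m\dd$.
\end{lem}

\begin{proof}
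  We have $\m\dd=\delta(\log\m)$. By Fact~\ref{fact:der}(2),
  \[
    \p\asymp Q(0)\cdots Q(k-1)\,\delta Q(k)
  \]
  for some path $Q$ of $\log\m$ with $Q(k)$ log-atomic. All the $Q(i)$ lie in $K$ and satisfy $1\prec Q(i)\preceq\log\m$. By Lemma~\ref{lem:atomic}, $1\prec\p\preceq(\log\m)^{k+2}$. Hence $\log\p\prec\log\m$, and \eqref{eq:hospital} gives $\p\dd\prec\m\dd$.
\end{proof}

\begin{cor}\label{cor:delta}
  We have:
  \begin{enumerate}
  \item if $\m\neq1$ and $\n\in\supp(\delta\m)$, then $\n\dd\sim\m\dd$, and $\n$ is infinite or infinitesimal according as $\m$ is;
  \item if $f\preceq1$, then $\delta f\prec1$;
  \item if $a\succ1$, then $a\dd\prec a$;
  \item if $f\asymp1$, then $f\dd\prec1$;
  \item if $0\neq f\not\asymp1$, then $f\dd\sim\LM(f)\dd\succ1$, and $f\dd$ is positive if and only if $f\succ1$.
  \end{enumerate}
\end{cor}

\begin{proof}
  In (1) we have $\n=\m\p$ with $\log\p\prec\log\m$, so $\log\n\sim\log\m$. Point (2) follows from (1), and (4) from (2). For (3), apply (2) to $1/a$. For (5), write $f=\m g$ with $g\asymp1$. Then $f\dd=\m\dd+g\dd$, where $g\dd\prec1$, and $\m\dd=\delta(\log\m)$ is infinite and has the sign of $\log\m$.
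\end{proof}

\subsection{The residue map}

\begin{defn}
  For $f\in K$, we let $\tau(f):=f_{1}$ be the constant term of $f$. The \textbf{residue} of $f$ is $\res(f):=f_{\gamma}=\tau(f/\gamma)$.
\end{defn}

\begin{prop}\label{prop:residue}
  We have $\delta K=\ker\tau$. Equivalently, $\partial K=\ker\res$, so that $K=\partial K\oplus\R\gamma$.
\end{prop}

\begin{proof}
  By Corollary~\ref{cor:delta}(1), $\delta K\subseteq\ker\tau$. Conversely, let $\B$ be a block of $K$ containing $\gamma$, and let $E:=\R((\B\setminus\{1\}))$. For $\n\in\B\setminus\{1\}$, put $I(\n):=\n/\LT(\n\dd)$. By Corollary~\ref{cor:delta}(3) and (5), we have $I(\n)\dd\sim\n\dd$, so $I(\n)\not\asymp1$ and $\delta I(\n)\sim\n$. By \eqref{eq:hospital}, $I$ is strictly increasing for $\prec$, and therefore it extends to a strongly linear operator on $E$. The operator $\Phi:=\mathrm{id}-\delta I$ maps $E$ into $E$ and satisfies $\Phi(\n)\prec\n$. By Fact~\ref{fact:neumann}, $\delta I$ is surjective on $E$. Every element of $\ker\tau$ lies in such an $E$.
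\end{proof}

\begin{rem}\label{rem:res-definable}
  For any $e\notin\partial K$, the quotient $\res(f)/\res(e)$ is the unique $r\in\R$ with $f-re\in\partial K$. So any first order condition on $\res$ which is insensitive to a non-zero real factor can be expressed without parameters. The map $\tau$ is definable with the parameter $\gamma$.
\end{rem}

\begin{thm}\label{thm:dichotomy}
  Let $K$ be any serial field. If $K$ has no gap, it is an elementary substructure of $\no$. If $K$ has a gap, then $\partial K$ has codimension one in $K$ and $\Z$ is definable in $K$. In particular, $K$ then interprets second order arithmetic, and it is not elementarily equivalent to $\no$.
\end{thm}

\begin{proof}
  By Propositions~\ref{prop:tame} and~\ref{prop:residue}, it only remains to define $\N$. Consider the sets
  \[
    Z(f,t):=\{c\in\R:f/(t-c)\in\partial K\},\qquad f\in K,\ t>\R.
  \]
  For $P\in\R[X]$ and $c\in\R$ we have Cauchy's formula
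  \[
    \res\Bigl(\frac{\gamma\,\omega P(\omega)}{\omega-c}\Bigr)=\tau\Bigl(P(\omega)\sum_{k\geq0}c^{k}\omega^{-k}\Bigr)=P(c).
  \]
  So every finite subset of $\R$ has the form $Z(f,t)$. Hence a real number lies in $\N$ if and only if it belongs to some $Z=Z(f,t)$ such that $Z\subseteq\R^{\geq0}$ and $s-1\in Z$ for all non-zero $s\in Z$. Finally, $(\R,+,\cdot,\N)$ interprets second order arithmetic.
\end{proof}

\subsection{Summability and automorphisms}

In a full field, the residue detects infinite sums.

\begin{prop}\label{prop:duality}
  Suppose that $K$ is full. A family $(f_{i})_{i\in I}$ in $K$ is summable if and only if, for every $g\in K$, we have $\res(gf_{i})=0$ for all but finitely many $i$. In that case its sum is the unique $f\in K$ such that $\res(gf)=\sum_{i}\res(gf_{i})$ for all $g\in K$.
\end{prop}

\begin{proof}
  If $(f_{i})$ is summable, then so is $(gf_{i})$, which gives one direction and the formula. Uniqueness follows from $f_{\m}=\res(\gamma f/\m)$.

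  If $(f_{i})$ is not summable, take distinct indices $i_{k}$ and monomials $\m_{k}\in\supp(f_{i_{k}})$ forming a constant or strictly increasing sequence. In the first case, take $g=\gamma/\m_{0}$. In the second, choose reals $r_{k}$ which are linearly independent over the countable field generated by the coefficients $(f_{i_{j}})_{\m_{k}}$, and put $g:=\gamma\sum_{k}r_{k}/\m_{k}\in K$. For every $j$, the finite sum $\res(gf_{i_{j}})=\sum_{k}r_{k}(f_{i_{j}})_{\m_{k}}$ is non-zero, because $r_{j}$ occurs in it with a non-zero coefficient.
\end{proof}

\begin{cor}\label{cor:aut}
  If $K$ is full, every automorphism of the differential field $K$ is strongly linear. The automorphisms of $(\OS,+,\cdot,\partial,\exp)$ are exactly the translations $f\mapsto f\circ(\omega+r)$ with $r\in\R$. In particular, only the identity fixes $\omega$.
\end{cor}

\begin{proof}
  An automorphism $\sigma$ fixes $\R$ pointwise and preserves $\partial K=\ker\res$. So $\res(\sigma f)=c\res(f)$ for some $c\in\R\setminus\{0\}$, and $\sigma$ is strongly linear by Proposition~\ref{prop:duality}. Moreover $\sigma(\omega)=\omega+r$ for some $r\in\R$, since $\partial\sigma(\omega)=1$. The rest follows from Fact~\ref{fact:omega}(3).
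\end{proof}

The same description of the automorphisms commuting with $\exp$ is obtained for the LE-series in \cite{ADHaut}, where strong additivity is a hypothesis.

\section{Interpreting the universe of sets}

\subsection{Flat series}

\begin{defn}
  Let $a\in K$ with $a>\R$. A monomial $\m$ is \textbf{$a$-flat} if $\m\dd\prec a$. We write $\F_{a}$ for the class of $a$-flat monomials, and we let
  \[
    K_{a}:=\{f\in K:\supp(f)\subseteq\F_{a}\},\qquad N_{a}:=\{f\in K:\supp(f)\cap\F_{a}=\emptyset\}.
  \]
\end{defn}

\begin{rem}\label{rem:flat}
  The class $\F_{a}$ depends only on $\LM(a)$. It is a convex subgroup of $\M_{K}$ by \eqref{eq:hospital}, and it contains $\LM(a)$ by Corollary~\ref{cor:delta}(3). Thus $K_{a}$ is a field and $K=K_{a}\oplus N_{a}$. Both summands are closed under $\delta$, by Corollary~\ref{cor:delta}(1).
\end{rem}

Although the leading monomial of $a$ is always $a$-flat, its later monomials need not be. The next lemma says that a differential equation detects this.

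\begin{lem}[Flatness]\label{lem:flatness}
  Let $a\in K$ with $a>\R$, and let $0\neq b\in K_{a}$ with $b\preceq a$. For each real $c>0$, the equation
  \begin{equation}\label{eq:resolvent}
    \delta y-c\,a\,y=b
  \end{equation}
  has at most one solution $y_{c}\preceq1$ in $K$. Moreover, the following are equivalent:
  \begin{enumerate}
  \item $a\in K_{a}$;
  \item $y_{c}$ exists for all $c>0$, and for every $g\in K$ the function $c\mapsto\res(gy_{c})$ on $\R^{>0}$ is either identically zero or unbounded.
  \end{enumerate}
\end{lem}

\begin{proof}
  See Section~\ref{sec:proof}.
\end{proof}

\begin{cor}\label{cor:flat-definable}
  We have:
  \begin{enumerate}
  \item the class $\{a>\R:a\in K_{a}\}$ is definable with the parameter $\gamma$;
  \item the class $S:=\{a>\R:\m\dg\prec a\text{ for all }\m\in\supp(a)\}$ is definable without parameters.
  \end{enumerate}
\end{cor}

\begin{proof}
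  For (1), take $b=1$ in Lemma~\ref{lem:flatness}. For (2), let $a>\R$. A monomial $\m$ is $(a/\gamma)$-flat if and only if $\m\dg\prec a$. By \eqref{eq:gamma} we have $\gamma\dg\sim-1/\omega$, so $\gamma$ is $(a/\gamma)$-flat. Hence $a\in S$ if and only if $a/\gamma\in K_{a/\gamma}$. Apply Lemma~\ref{lem:flatness} to $a/\gamma$ and $b=1/\gamma$. Equation \eqref{eq:resolvent} becomes $\partial y-cay=1$, which does not mention $\gamma$. By Remark~\ref{rem:res-definable}, condition (2) of the lemma can then be written without parameters.
\end{proof}

\subsection{Spectra}

Let $\Gamma:=K^{\times}/\!\asymp$ be the value group, written multiplicatively and ordered by $\prec$. It is interpretable in $K$. We denote its elements by their monomial representatives, although the choice of representatives is not yet known to be definable. Let $\Gamma^{+}$ be the class of its elements $\succ1$.

\begin{defn}
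  The \textbf{spectrum} of an infinitesimal $f\in K$ is
  \[
    \Sp(f):=\{\LM(\m\dg):\m\in\supp(f),\ \m\dg\succ1\}\subseteq\Gamma^{+}.
  \]
\end{defn}

\begin{prop}\label{prop:spectrum}
  The relation $\w\in\Sp(f)$ is definable. Every spectrum is a well-ordered set. If $K$ is full, every well-ordered subset of $\Gamma^{+}$ is a spectrum.
\end{prop}

\begin{proof}
  By \eqref{eq:hospital}, for infinitesimal monomials we have
  \begin{equation}\label{eq:monotone}
    \n\succeq\m\implies\n\dg\preceq\m\dg.
  \end{equation}
  As $\supp(f)$ is reverse well-ordered, $\Sp(f)$ is well-ordered. We claim that $\w\in\Gamma^{+}$ belongs to $\Sp(f)$ if and only if there are $a\asymp\w$ and $h\prec1$ such that
  \[
    a\in S,\qquad a+h\in S,\qquad h\neq f,\qquad(f-h)\dg\asymp a.
  \]
  By Corollary~\ref{cor:flat-definable}(2), this will prove definability.

  Suppose that $a$ and $h$ are given. The first two conditions imply $\m\dg\prec\w$ for all $\m\in\supp(h)$. The monomial $\n:=\LM(f-h)$ satisfies $\n\dg\asymp\w$, so it does not occur in $h$. Hence it occurs in $f$, and $\w\in\Sp(f)$.

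  Conversely, let $\m\in\supp(f)$ satisfy $\m\dg\asymp\w$. Take $a:=\w$. It lies in $S$, since $\w/\gamma$ and $\gamma$ are both $(\w/\gamma)$-flat. Let $h$ be the sum of the terms $f_{\p}\p$ with $\p\dg\prec\w$, so that $a+h\in S$. The monomial $\n:=\LM(f-h)$ satisfies $\n\dg\succeq\w$ and $\n\succeq\m$. By \eqref{eq:monotone}, $(f-h)\dg\sim\n\dg\asymp\w$. This proves the claim.

  Finally, suppose that $K$ is full and $W\subseteq\Gamma^{+}$ is a well-ordered set. Each $\w\in W$ has residue zero, so $\w=\partial u$ for some $u\in K$. By Corollary~\ref{cor:delta}(2), $u$ is infinite. Put $u_{\w}:=\LM(u)$. Then $\partial u_{\w}\asymp\w$, and $\w\mapsto u_{\w}$ is strictly increasing. Therefore $f:=\sum_{\w\in W}\exp(-u_{\w})$ exists in $K$, and $\Sp(f)=W$.
\end{proof}

\begin{cor}\label{cor:EL}
  The differential fields $\EL$ and $\OS$ are undecidable and not elementarily equivalent.
\end{cor}

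\begin{proof}
  Both are undecidable by Theorem~\ref{thm:dichotomy}. Consider the sentence ``some spectrum is cofinal in $\Gamma$''. By induction on the rank, every monomial of $\OS$ is bounded by some $\exp_{n}(\omega)$. So the sentence holds in $\OS$, with witness $\sum_{n}1/\exp_{n}(\omega)$. On the other hand, the support of an element of $\EL$ lies in some $\Delta_{k}$, hence above some $1/\exp_{n}(\omega)$. By \eqref{eq:monotone}, its spectrum is bounded.
\end{proof}

\subsection{Coding relations}

\emph{In this subsection $K$ is full.} Proposition~\ref{prop:spectrum} allows us to quantify over all well-ordered subsets of $\Gamma^{+}$. We now pass from sets to binary relations.

\begin{lem}\label{lem:long}
  The class $\Gamma^{+}$ has well-ordered subsets of every cardinality.
\end{lem}

\begin{proof}
  Since $K\supseteq\OS$ is a proper class, so is $\Gamma^{+}$. By the Erdős--Rado theorem, it has arbitrarily large subsets $A$ which are well-ordered or reverse well-ordered. In the second case, if $\m=\max A$, then $\{\m^{2}/\n:\n\in A\}$ is a well-ordered subset of $\Gamma^{+}$ of the same size.
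\end{proof}

\begin{lem}\label{lem:relations}
  There is a definable family consisting exactly of the relations $E\subseteq A\times A'$, where $A,A'$ are well-ordered subsets of $\Gamma^{+}$.
\end{lem}

\begin{proof}
  Given well-ordered subsets $A,A',B,C,C'$ of $\Gamma^{+}$, consider the relation
  \[
    \{(x,x')\in A\times A':xb\in C\text{ and }x'b\in C'\text{ for some }b\in B\}.
  \]
  By Proposition~\ref{prop:spectrum}, these relations form a definable family. Now let $E\subseteq A\times A'$ be arbitrary, and let $G$ be the group generated by $A\cup A'$. By Lemma~\ref{lem:long}, there is a well-ordered set $B=\{b_{e}:e\in E\}\subseteq\Gamma^{+}$ whose elements lie in pairwise distinct cosets of $G$. Put
  \[
    C:=\{xb_{e}:e=(x,x')\in E\},\qquad C':=\{x'b_{e}:e=(x,x')\in E\}.
  \]
  These sets are well-ordered, being contained in the products $AB$ and $A'B$ of well-ordered sets. For $x\in A$, we have $xb_{e}\in C$ if and only if $x$ is the first coordinate of $e$, and similarly for $C'$. So the relation above is $E$.
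\end{proof}

\begin{defn}\label{def:code}
  A \textbf{code} is a triple $(A,E,x)$, where $A\subseteq\Gamma^{+}$ is a well-ordered set, $E\subseteq A\times A$ is well-founded and extensional, and $x\in A$. It \textbf{denotes} the image of $x$ under the Mostowski collapse of $(A,E)$.
\end{defn}

\begin{thm}\label{thm:interpret}
  Every full serial field with a gap interprets $(V,\in)$ without parameters.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:relations}, we may represent $A$ and $E$ by finite tuples from $K$. Every subset of $A$ is a spectrum, so the well-foundedness of $E$ is a first order condition, and the class of codes is definable. By Lemma~\ref{lem:long} and the axiom of choice, every set is denoted by some code.

  Two codes $(A,E,x)$ and $(A',E',x')$ denote the same set if and only if some bisimulation $Z\subseteq A\times A'$ between $E$ and $E'$ contains $(x,x')$. This is definable, again by Lemma~\ref{lem:relations}. The first set belongs to the second if and only if it is denoted by $(A',E',y)$ for some $y$ with $(y,x')\in E'$. So the codes, modulo denoting the same set, form an interpretation $V^{*}$ of $(V,\in)$.
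\end{proof}

\begin{cor}\label{cor:translation}
  There is an effective translation $s\mapsto s^{*}$, from sentences of set theory to sentences of differential fields, such that $\mathrm{ZFC}$ proves $s\leftrightarrow(\OS\models s^{*})$ for each $s$. In particular, if $\mathrm{ZFC}$ is consistent, it does not decide the theory of the differential field $\OS$.
\end{cor}

\begin{rem}
  Since $\OS$ is a definable class, there is also an effective translation in the opposite direction. Alternations of quantifiers are essential in Corollary~\ref{cor:translation}. Indeed, $\OS$ lies between the elementarily equivalent fields $\LE$ and $\no$, so its existential theory without parameters is decidable.
\end{rem}

\section{Bi-interpretability}\label{sec:bi}

In this section $K=\OS$, and we work in the structure
\[
  \Om:=(\OS,+,\cdot,\partial,\exp,\omega).
\]
We first use $\gamma$ as a parameter, and remove it at the end.

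\subsection{Defining the monomials}

\begin{prop}\label{prop:monomials}
  The classes $\J\cap K$ and $\M_{K}$, and the coefficient map $(f,\m)\mapsto f_{\m}$, are definable in $\Om$ with the parameter $\gamma$.
\end{prop}

\begin{proof}
  If $g>\R$, then $g\dd>\R$ by Corollary~\ref{cor:delta}(5). So the class
  \[
    P:=\{g>\R:g\dd\in K_{g\dd}\}
  \]
  is definable from $\gamma$, by Corollary~\ref{cor:flat-definable}(1). By Lemma~\ref{lem:slower}, it contains all the infinite monomials.

  We claim that $P\subseteq\J$. Let $g\in P$ and $a:=g\dd$. Write $g=r\m e^{\eta}$ with $r\in\R^{>0}$, $\m\succ1$ and $\eta\prec1$, so that $a=\m\dd+\delta\eta$ and $a\sim\m\dd$. Both $a$ and $\m\dd$ lie in $K_{a}$, hence so does $\delta\eta$. By Remark~\ref{rem:flat}, the component of $\eta$ in $N_{a}$ has derivative zero, so it vanishes. Therefore $\eta\in K_{a}$, and $e^{\eta}=\sum_{k}\eta^{k}/k!\in K_{a}$. The monomial $\m$ is infinite and not $a$-flat, so it is larger than the whole convex group $\F_{a}$. It follows that every monomial of $g$ is infinite, proving the claim.

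  We deduce that
  \[
    \J\cap K=\{f\in K:\tau(f)=0\text{ and }\tau(fg)=0\text{ for all }g\in P\}.
  \]
  Indeed, the inclusion $\subseteq$ holds because $\J$ is closed under products. For the converse, if $\n\prec1$ occurs in $f$, take $g=1/\n$. Finally, $\M_{K}=\exp(\J\cap K)$ and $f_{\m}=\tau(f/\m)$.
\end{proof}

In particular, the identification of $\Gamma$ with $\M_{K}$ is definable from $\gamma$.

\begin{lem}\label{lem:functions}
  There is a family of functions from sets of infinite monomials to $V^{*}$, definable from $\gamma$, which contains every such function whose domain is bounded in $\M_{K}$.
\end{lem}

\begin{proof}
  Let $p:X\to V^{*}$ be given, and let $u$ be an infinite monomial bounding $X$. By Lemma~\ref{lem:long}, there are a well-ordered set $W\subseteq\Gamma^{+}$ and a bijection $\w\mapsto x_{\w}$ from $W$ to $X$. Consider the monomials $b_{\w}:=\exp(u\w)$. For $\w\prec\w'$ we have $b_{\w'}/b_{\w}=\exp(u(\w'-\w))\succ u$, and so
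  \[
    b_{\w}\prec b_{\w}x_{\w}\prec b_{\w'}.
  \]
  Therefore $B:=\{b_{\w}:\w\in W\}$ and $C:=\{b_{\w}x_{\w}:\w\in W\}$ are well-ordered. We recover $x_{\w}$ by dividing by $b_{\w}$ the least element of $C$ above $b_{\w}$.

  Next, choose $(A,E)$ as in Definition~\ref{def:code} such that each value of $p$ is denoted by $(A,E,y)$ for some $y\in A$. Let $T\subseteq B\times A$ send $b_{\w}$ to the element $y$ corresponding to $p(x_{\w})$. Then $p$ is defined uniformly from $(B,C,A,E,T)$. By Lemma~\ref{lem:relations}, these data range over a definable family, and we keep those which define a function.
\end{proof}

\subsection{The canonical isomorphism}

The structure $\Om$ is definable in $(V,\in)$. Reading its definition in $V^{*}$, we obtain a structure $\Om^{*}$, interpreted in $\Om$. There is a canonical isomorphism $\iota:\Om\to\Om^{*}$, which sends $f$ to the class of the codes denoting $f$. Every set-theoretic notion, such as the support or the coefficients of a series, is available in $\Om^{*}$.

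\begin{prop}\label{prop:iota}
  The map $\iota$ is definable in $\Om$ with the parameter $\gamma$.
\end{prop}

\begin{proof}
  We proceed in three steps.

  Step 1. The restriction of $\iota$ to $\R$ is definable. By Theorem~\ref{thm:dichotomy}, $\N$ is definable. For $n\in\N$, the ordinal $n$ is denoted by the code $(A_{n},\prec,\omega^{n+1})$, where $A_{n}:=\{\exp(k\log\omega):k\in\N,\ 1\leq k\leq n+1\}$. This defines $\iota$ on $\N$, hence on $\Q$, and hence on $\R$ by means of cuts.

  Step 2. The restriction of $\iota$ to the infinite monomials is definable. Call a set $X$ of infinite monomials \textbf{closed} if $\omega\in X$ and $\supp(\log\m)\subseteq X$ for all $\m\in X$. The monomials of $\log\m$ are infinite and $\prec\m$. So every infinite monomial $\m$ belongs to a closed set bounded by $\max(\m,\omega)$.

  Call a function $p$ from a closed set $X$ to the monomials of $\Om^{*}$ \textbf{correct} if $p(\omega)=\iota(\omega)$ and, for all $\m\in X$:
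  \begin{enumerate}
  \item the support of $\log p(\m)$ is contained in $\{p(\n):\n\in\supp(\log\m)\}$;
  \item for each $\n\in\supp(\log\m)$, the coefficient of $p(\n)$ in $\log p(\m)$ is $\iota((\log\m)_{\n})$.
  \end{enumerate}
  By Step 1 and Proposition~\ref{prop:monomials}, this is a first order condition on the members of the family of Lemma~\ref{lem:functions}. The restriction of $\iota$ to $X$ is correct. Conversely, let $p$ be correct. By induction on $k$, it agrees with $\iota$ on each $\log_{k}(\omega)$. By induction on the rank of Fact~\ref{fact:omega}(2), it agrees with $\iota$ on all of $X$. Hence $\iota(\m)=\xi$ if and only if $p(\m)=\xi$ for some correct $p$ in that family.

  Step 3. The equations $\iota(1)=1$ and $\iota(1/\m)=1/\iota(\m)$ define $\iota$ on all monomials. For arbitrary $f$, the element $\iota(f)$ is the unique element of $\Om^{*}$ whose coefficient at $\iota(\m)$ is $\iota(f_{\m})$ for every $\m\in\M_{K}$.
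\end{proof}

\begin{thm}\label{thm:bi}
  The structures $\Om$ and $(V,\in)$ are bi-interpretable without parameters. A relation on $\OS$ is definable in $\Om$ if and only if it is definable in $(V,\in)$.
\end{thm}

\begin{proof}
  By Proposition~\ref{prop:iota}, $\iota$ is defined by some formula $\varphi(x,\xi;\gamma)$. Call $z\in K$ good if $\varphi(x,\xi;z)$ defines an isomorphism $\iota_{z}:\Om\to\Om^{*}$. This is a first order condition, and $\gamma$ is good. For every good $z$, the map $\iota^{-1}\circ\iota_{z}$ is an automorphism of $\Om$, so it is the identity by Corollary~\ref{cor:aut}. Hence $\iota$ is defined without parameters by the formula ``$\varphi(x,\xi;z)$ holds for some good $z$''.

  In the other direction, the map sending a set to the class of its codes is definable in $(V,\in)$, by the Mostowski collapse. So the two interpretations form a bi-interpretation. Finally, a relation definable in set theory can be read in $V^{*}$ and pulled back along $\iota$, while the converse is clear.
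\end{proof}

\begin{cor}
  The monomials, the truncation relation, Conway's simplicity relation and the composition $\circ:\OS\times\OS^{>\R}\to\OS$ are all definable in $\Om$.
\end{cor}

\section{Proof of the flatness lemma (Lemma~\ref{lem:flatness})}\label{sec:proof}

We return to an arbitrary serial field $K$ with a gap. Fix $a>\R$ and $0\neq b\in K_{a}$ with $b\preceq a$. In this section ``flat'' means $a$-flat, and $c$ ranges over $\R^{>0}$.

\subsection{Uniqueness}

Suppose that $z\preceq1$ is a non-zero solution of $\delta z-caz=0$. Then $z\dd=ca$ is positive infinite, contradicting Corollary~\ref{cor:delta}(4) and (5). So \eqref{eq:resolvent} has at most one solution $y_{c}\preceq1$.

\subsection{The flat case}

\begin{lem}\label{lem:flat-case}
  Suppose that $a\in K_{a}$. Then $y_{c}$ exists, lies in $K_{a}$ and satisfies $y_{c}\sim-b/(ca)$. For each $g\in K$, the function $c\mapsto\res(gy_{c})$ is a polynomial in $1/c$ without constant term.
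\end{lem}

\begin{proof}
  Let $\B$ be a block of $K$ containing $\gamma$ and the supports of $a$ and $b$. By Remark~\ref{rem:flat}, $\theta:=a^{-1}\delta$ is a strongly linear operator on $\R((\B\cap\F_{a}))$. For a flat monomial $\m$, we have $\theta\m=\m\cdot\m\dd/a\prec\m$. Put $h:=b/a\preceq1$. By Fact~\ref{fact:neumann}, the family $(\theta^{k}h)_{k\in\N}$ is summable, so we may set
  \[
    y_{c}:=-\sum_{k\geq0}c^{-k-1}\theta^{k}h\in K_{a}.
  \]
  Then $\theta y_{c}-cy_{c}=h$, which is \eqref{eq:resolvent}, and $y_{c}\sim-h/c\preceq1$. Finally,
  \[
    \res(gy_{c})=-\sum_{k\geq0}c^{-k-1}\res(g\,\theta^{k}h).
  \]
  This sum is finite, because $(g\,\theta^{k}h)_{k\in\N}$ is summable.
\end{proof}

A non-zero polynomial in $1/c$ is unbounded on $\R^{>0}$ unless it is constant. So Lemma~\ref{lem:flat-case} proves that (1) implies (2).

\subsection{The non-flat case}

\begin{lem}\label{lem:nonflat-case}
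  Suppose that $a\notin K_{a}$ and that $y_{c}$ exists for every $c$. Then there are a monomial $\w$ and reals $\zeta\neq0$, $s\geq0$ such that, for every $c$, the coefficient of $\w$ in $y_{c}$ is $\zeta/(1+cs)$.
\end{lem}

\begin{proof}
  Write $a=a_{0}+j$ with $a_{0}\in K_{a}$ and $0\neq j\in N_{a}$. As $\LM(a)$ is flat, we have $a_{0}\sim a$, and so $K_{a_{0}}=K_{a}$. By Lemma~\ref{lem:flat-case}, there is $y_{c}^{0}\in K_{a}$ with
  \[
    \delta y_{c}^{0}-ca_{0}y_{c}^{0}=b,\qquad y_{c}^{0}\sim-\frac{b}{ca_{0}}.
  \]
  The difference $z_{c}:=y_{c}-y_{c}^{0}$ is finite and satisfies $\delta z_{c}-caz_{c}=cjy_{c}^{0}$. In particular $z_{c}\neq0$, and
  \begin{equation}\label{eq:z}
    z_{c}\cdot(z_{c}\dd-ca)\sim e,\qquad\text{where }e:=-\frac{jb}{a_{0}}.
  \end{equation}
  Note that $e$ does not depend on $c$, and that $\LM(e)$ is not flat.

  Let $\w:=\LM(z_{c})$. If $\w$ were flat, Corollary~\ref{cor:delta}(4) and (5) would give $z_{c}\dd\prec a$. Then $e\asymp\w a$ would have a flat leading monomial, a contradiction. So $\w$ is not flat, and since $\w\preceq1$, it is infinitesimal. Therefore
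  \[
    z_{c}\dd\sim\w\dd<0\qquad\text{and}\qquad\w\dd\succeq a.
  \]
  Let $s\geq0$ be the standard part of $-a/\w\dd$. As $1+cs\neq0$, we have $z_{c}\dd-ca\sim(1+cs)\w\dd$. If $\zeta_{c}$ is the leading coefficient of $z_{c}$, then \eqref{eq:z} becomes
  \[
    \zeta_{c}\,(1+cs)\,\delta\w\sim e.
  \]
  By \eqref{eq:hospital}, there is at most one infinitesimal monomial $\w$ with $\delta\w\asymp e$. Hence $\w$ does not depend on $c$, and neither do $s$ and the non-zero real $\zeta:=\zeta_{c}(1+cs)$. Finally, $\w$ does not occur in $y_{c}^{0}\in K_{a}$, so its coefficient in $y_{c}$ is $\zeta_{c}=\zeta/(1+cs)$.
\end{proof}

In the situation of Lemma~\ref{lem:nonflat-case}, take $g:=\gamma/\w$. The function $c\mapsto\res(gy_{c})=\zeta/(1+cs)$ is bounded on $\R^{>0}$ and not identically zero. So (2) implies (1), and the proof of Lemma~\ref{lem:flatness} is complete.

\end{document}
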